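\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Genericity relative to some perfect tree by a perfect set game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\bor}{\ensuremath{\mathcal{B}}}
\newcommand{\setsep}{\ensuremath{\, | \;}}
\begin{document}
\maketitle

\begin{abstract}
Anderson proved that, for each $n$, only countably many reals fail to be $n$-generic relative to some perfect tree. His argument combines Borel determinacy with Kumabe-Slaman forcing over a level of $L$ and a lemma carrying genericity across Turing equivalences. We first give a short proof which keeps Borel determinacy and needs none of the rest. It uses Davis's perfect set game, with the second player also writing down the tree. Second, we show that determinacy of $\Pi^0_{n+1}$ games suffices, two levels fewer than in the original proof. Finally, we apply the same game to arbitrary Borel properties and recover the theorem of Reimann and Slaman on randomness for continuous measures.
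\end{abstract}

\section{Introduction}

A real is an element of $2^\omega$, and a tree is a nonempty set of finite binary strings closed under initial segments. A tree is perfect if each of its strings has two incompatible extensions in the tree. Finite extension arguments can be run inside any perfect tree, so each such tree has its own generic paths. Anderson \cite{Anderson} asked which reals arise in this way.

\medskip\noindent\textbf{Definition:} Let $T$ be a perfect tree. A path $X$ through $T$ is $n$-generic relative to $T$ if, whenever $S$ is a $\Sigma^0_n(T)$ set of strings, some initial segment of $X$ either belongs to $S$ or has no extension in $S\cap T$. If this holds for at least one $T$, then $X$ is $n$-generic relative to some perfect tree.

\medskip
The main theorem of \cite{Anderson} says that, for each $n$, the reals without this property form a countable set. The proof there follows the method which Reimann and Slaman \cite{Random} devised for randomness, and we know of no other in the literature. It has three steps. Borel determinacy, through Martin's cone theorem \cite{Cone}, gives a cone of degrees of relativized generics. Next, given a real $X$ outside a suitable countable $L_\beta$, Kumabe-Slaman forcing produces a $G$ such that $X\oplus G$ computes every real of $L_\beta[G]$, which puts $X$ in the cone relativized to $G$. Last, a tree is extracted from the resulting Turing equivalence, and genericity is transferred to it at the cost of one quantifier.

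In this paper we play a game whose outcome is the real together with its tree. The second player wins if the real is generic relative to the tree. She can defeat any strategy of her opponent by writing down the very tree of reals that this strategy produces, and then steering along a generic path. So she has a winning strategy, and every real not recursive in that strategy occurs in one of its outcomes. The argument involves no model of set theory, no join theorem, and no transfer of genericity from one real to another.

The one substantial result we quote for the main theorem is Borel determinacy, which the earlier proof also quotes. Some ingredient of this kind is unavoidable: Anderson \cite[Section 3]{Anderson} showed that the theorem cannot be proved in ZFC$^-$ (set theory without the power set axiom) with any fixed finite number of iterates of the power set of $\omega$.

The underlying game is due to Davis \cite{Davis}, and Lemma \ref{second} is his argument with extra moves carried along. Adding a witness to the moves is the familiar device of unfolding \cite[Section 21.B]{Kechris}, although there the witness is supplied by the first player. Defeating a strategy by playing something computed from it is an idea from Martin's cone theorem. Our contribution is to give the tree to the second player and to observe, in Lemma \ref{first}, that she can make it agree with the tree of outcomes.

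\section{A Game for Co-Countably Many Reals}

We use determinacy in the following form.

\begin{theorem}[Martin \cite{Borel}] Suppose players I and II alternately choose moves from countable sets for $\omega$ rounds, and the set of plays won by II is Borel in the product of the discrete topologies. Then one of the players has a winning strategy. \label{det}\end{theorem}

In round $k=0,1,2,\ldots$ of our game, I plays a finite binary string $s_k$, possibly empty. Then II plays a pair $(b_k,L_k)$, where $b_k$ is a bit and $L_k$ is a set of binary strings of length $k$. The \emph{outcome} of the play is the pair $(X,T)$ given by
$$X=s_0\,b_0\,s_1\,b_1\cdots \qquad\mbox{and}\qquad T=\bigcup_k L_k .$$
A \emph{position} is a finite sequence of completed rounds. The \emph{string} of a position with $k$ rounds is $s_0b_0\cdots s_{k-1}b_{k-1}$, which has length at least $k$. Positions and moves are finite objects, so we may regard strategies as reals.

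We prove one lemma about each player. Neither depends on the winning condition, which we will choose afterwards. In the first, II has to play the tree of possible outcomes, although that tree depends on what she plays. This is not circular, because level $k$ of the tree is settled before round $k$ begins.

\begin{lemma} For every strategy $f$ for I there is a perfect tree $T$ such that, for each path $X$ through $T$, some play following $f$ has outcome $(X,T)$. \label{first}\end{lemma}

\begin{proof} For each binary string $u$ we define a position $p_u$ with $|u|$ rounds, and we write $x_u$ for its string. Start with the empty position. Once $p_u$ is defined for all $u$ of length $k$, put
$$L_k=\{\,x_u|k \setsep |u|=k\,\}.$$
For $|u|=k$ and $b\in\{0,1\}$, obtain $p_{ub}$ from $p_u$ by adding the round in which I plays $f(p_u)$ and II plays $(b,L_k)$.

Since $x_{ub}=x_u\,f(p_u)\,b$, the strings $x_{u0}$ and $x_{u1}$ are incompatible extensions of $x_u$. Hence the initial segments of the strings $x_u$ form a perfect tree $T$. Level $k$ of $T$ is exactly $L_k$. Indeed, $L_k\subseteq T$, and if $\sigma\subseteq x_v$ has length $k$, then $\sigma=x_u|k$ for any $u$ of length $k$ comparable with $v$.

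Now let $X$ be a path through $T$. The strings $u$ such that $x_u$ and $X$ agree on their first $|u|$ bits form a tree, which is infinite because $X|k\in L_k$ for every $k$. By K\"onig's lemma it has a path $B$. The positions $p_{B|k}$ make up a play following $f$, and its outcome is $(X,T)$.
\end{proof}

\begin{lemma}[after Davis \cite{Davis}] Let $g$ be a strategy for II and let $X\not\leq_T g$. Then some play following $g$ has outcome $(X,T)$ for some $T\leq_T X\oplus g$. \label{second}\end{lemma}

\begin{proof} Call a position \emph{good} if it follows $g$ and its string is an initial segment of $X$. The empty position is good. We claim that every good position can be extended by one round to a good position.

Suppose $p$ is a counterexample, with string $X|l$. Given $m\geq l$, let I play the string $X(l)\cdots X(m-1)$ at $p$ (the empty string if $m=l$). The bit in the reply of $g$ cannot be $X(m)$, or the new position would be good. So that bit is $1-X(m)$. This rule computes $X(m)$ from $g$ and $X|m$ for every $m\geq l$. Hence $X\leq_T g$, a contradiction.

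Now let I always make the shortest move for which the reply of $g$ gives a good position. The resulting play follows $g$, produces the real $X$, and is recursive in $X\oplus g$.
\end{proof}

We now choose the winning condition.

\begin{theorem}[Anderson \cite{Anderson}] For each $n\in\omega$, all but countably many reals are $n$-generic relative to some perfect tree. \label{main}\end{theorem}

\begin{proof} Let II win a play with outcome $(X,T)$ if and only if $T$ is a perfect tree and $X$ is $n$-generic relative to $T$. This condition is arithmetic in the play, so the game is determined by Theorem \ref{det}.

Every perfect tree $T$ has a path $G(T)$ which is $n$-generic relative to $T$, by the usual construction. List the $\Sigma^0_n(T)$ sets as $S_0,S_1,\ldots$ and start with the empty string. At step $e$, move to the first extension of the current string in $S_e\cap T$ if there is one, and in either case go on to the first proper extension in $T$.

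Given a strategy $f$ for I, take $T$ from Lemma \ref{first}. Some play following $f$ has outcome $(G(T),T)$, so $f$ is not winning. Therefore II has a winning strategy $g$. By Lemma \ref{second}, every real $X\not\leq_T g$ occurs in an outcome $(X,T)$ won by II, and so is $n$-generic relative to the perfect tree $T$. Only countably many reals are recursive in $g$.
\end{proof}

This completes the proof of the main theorem. The remaining sections record what else the game gives.

\section{Fewer Iterates of the Power Set of $\omega$}

The proof in \cite{Anderson} uses a $\Pi^0_{n+3}$ game, and hence $n$ iterates of the power set of $\omega$. We can save two levels by requiring II to produce the particular generic $G(T)$.

\begin{prop} For each $n\geq 1$, ZFC$^-$ proves that determinacy of $\Pi^0_{n+1}$ games implies Theorem \ref{main} for that $n$. \label{level}\end{prop}

\begin{proof} Construct $G(T)$ using the standard listing of the $\Sigma^0_n(T)$ sets, and let II win if and only if $T$ is a perfect tree and $X=G(T)$. If this game is determined, the last paragraph of the proof of Theorem \ref{main} applies unchanged. Neither that paragraph nor the two lemmas use the power set axiom.

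It remains to count quantifiers. Each question asked in the construction of $G(T)$ is $\Sigma^0_n(T)$, uniformly. So there is one Turing functional $\Phi$ with $\Phi(T^{(n)})=G(T)$ for all perfect trees $T$. Thus II wins exactly when
$$T \mbox{ is a perfect tree}\ \wedge\ \neg\exists m\,\big[\,[\Phi(T^{(n)})](m)\!\downarrow\ \neq X(m)\,\big].$$
The first clause is $\Pi^0_2$, and the second is $\Pi^0_{n+1}$ by Post's theorem. Since $X$ and $T$ are uniformly recursive in the play, the condition is $\Pi^0_{n+1}$.
\end{proof}

Martin's level by level analysis shows that ZFC$^-$ together with the existence of $\mathcal{P}^k(\omega)$ proves the determinacy of $\Pi^0_{k+3}$ games (see \cite{Hachtman}; the case $k=0$ goes back to \cite{Davis}). Taking $k=n-2$ gives the following.

\begin{corr} For each $n\geq 2$, Theorem \ref{main} for that $n$ is provable in ZFC$^-$ with $n-2$ iterates of the power set of $\omega$. In particular, ZFC$^-$ proves the case $n=2$. \label{iterates}\end{corr}

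\section{Other Borel Properties}

We used only two facts about genericity: it is a Borel condition, and it holds of some path through each perfect tree.

\begin{theorem} Let $\bor$ be a Borel set of pairs such that every perfect tree $T$ has a path $X$ with $(X,T)\in\bor$. Then there is a real $g$ such that every $X\not\leq_T g$ is a path through a perfect tree $T\leq_T X\oplus g$ with $(X,T)\in\bor$. \label{general}\end{theorem}

\begin{proof} Let II win if and only if $T$ is a perfect tree, $X$ is a path through $T$, and $(X,T)\in\bor$. By Lemma \ref{first}, I has no winning strategy. By Theorem \ref{det}, II has a winning strategy $g$. Apply Lemma \ref{second}.
\end{proof}

For instance, by listing all sets arithmetic in $T$ in the construction of $G(T)$, we see that for all but countably many $X$ a single tree makes $X$ $n$-generic for every $n$. The analogous theorem for randomness also follows.

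\begin{corr}[Reimann and Slaman \cite{Random}] For each $n\geq 1$, only countably many reals fail to be $n$-random for some continuous probability measure. \end{corr}

\begin{proof} For a perfect tree $T$, let $\mu_T$ be the probability measure which divides the mass of each node of $T$ equally among its immediate successors in $T$. It is carried by the paths through $T$ and has a representation recursive in $T$. It is continuous because each path meets infinitely many branching nodes.

Let $\bor$ consist of the pairs $(X,T)$ such that $T$ is a perfect tree and $X$ passes every Martin-L\"of test for $\mu_T$ which is r.e.\ in $T^{(n-1)}$. This set is arithmetic, and $(X,T)\in\bor$ implies that $X$ is $n$-random for $\mu_T$. For fixed $T$ there are only countably many such tests, so $\mu_T$-almost every path through $T$ passes them all. Theorem \ref{general} now applies.
\end{proof}

Anderson's lower bound shows that no fixed finite number of iterates of the power set handles every $n$ at once. We do not know whether the number $n-2$ in Corollary \ref{iterates} is the least possible.

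\end{document}
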